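\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Del}{Del}\DeclareMathOperator{\Kaz}{Kaz}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sim}{sim}\DeclareMathOperator{\tr}{tr}
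\newcommand{\calo}{\mathcal O}\newcommand{\calp}{\mathfrak p}
\newcommand{\calA}{\mathcal A}\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}

\begin{document}
\title[Optimal bounds in the local Langlands correspondence for $\GSp_4$]{Optimal bounds in the local Langlands correspondence for $\GSp_4$ over local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the local Langlands correspondences for $\GSp_4$ and $\GL_n$ in depth less than $m$ depend only on the ring $\calo/\calp^m$. Over a local function field of any characteristic, the correspondence for $\GSp_4$ in depth at most $m$ is characterized by twists of depth at most $m$. Both bounds are optimal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

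\section{Introduction}
Let $F$ be a non-archimedean local field with ring of integers $\calo$, maximal ideal $\calp$ and residue characteristic $p$. Let $G$ be the group of $F$-points of a split reductive group. The local Langlands correspondence is a map $\calL$ from the set $\Pi(G)$ of irreducible representations of $G$ to the set $\Phi(G)$ of Langlands parameters. Each side is filtered by depth, and on each side the objects of depth less than $m$ can be described in terms of the finite ring $\calo/\calp^m$. To be precise, let $F'$ be a second local field that is $m$-close to $F$, meaning that $\calo/\calp^m\cong\calo'/\calp'^m$.

\smallskip
\noindent(a) Deligne \cite{Del84} gives a bijection $\Del_m$ between the parameters of depth $<m$ over the two fields.

\smallskip
\noindent(b) Ganapathy \cite{Gan15}, sharpening Kazhdan \cite{Kaz86} and extending work of Howe and Lemaire \cite{Lem01}, gives a bijection $\Kaz_m$ between the representations of depth $<m$ of $G$ and $G'$.

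\smallskip
\noindent The best statement one can hope for is therefore that the square
\begin{equation}\label{square}
\vcenter{\xymatrix{
\{\pi\in\Pi(G):\depth\pi<m\}\ar[r]^{\calL}\ar[d]_{\Kaz_m}&\{\phi\in\Phi(G):\depth\phi<m\}\ar[d]^{\Del_m}\\
\{\pi'\in\Pi(G'):\depth\pi'<m\}\ar[r]^{\calL}&\{\phi'\in\Phi(G'):\depth\phi'<m\}}}
\end{equation}
commutes for any two $m$-close fields. For fields that are less close the vertical arrows are not defined.

Earlier results require the fields to be $l$-close with $l$ much larger than the depth. For $\GL_n$ this is so in \cite[Theorem 7.7]{Gan15} and in \cite{ABPS16}, where the ratio of $l$ to the depth is exponential in $n$. Ganapathy and Varma \cite{GV17} treat classical groups for large $l$, with restrictions on $p$. Li-Huerta \cite{LH24} treats the Fargues--Scholze parameters of quasi-split groups over sufficiently close fields, either modulo $\ell$ or on wild inertia.

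For $\GSp_4$, the main theorem of \cite{Gan15} (Theorem 9.6 there) concerns a local function field of characteristic $p>2$. It constructs the correspondence in depth $\le m$ from that of Gan and Takeda \cite{GT11} over an $l$-close $p$-adic field, and its proof takes $l>256m$. It characterizes the correspondence by the local factors of twists by representations of $\GL_1$ and $\GL_2$ of depth $\le 32m+32$. Our main result, Theorem \ref{main}, is the optimal form of that theorem.
\begin{itemize}
\item The square \eqref{square} for $\GSp_4$ commutes for all $m$-close fields. Thus $l=m+1$ suffices in depth $\le m$.
\item Twists of depth $\le m$ characterize the correspondence in depth $\le m$, and twists of depth $<m$ do not.
\item There is no condition on $p$.
\end{itemize}
For example, in depth $<1$ the correspondence depends only on the residue field. For a $p$-adic field of absolute ramification index $e$, it agrees in depth $<e$ with the correspondence over a function field.

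The main obstacle is the converse theorem. In its usual form it needs twists of depth up to $2r$ to identify a representation of depth $r$, because $\epsilon$-factors only become stable beyond that point \cite{DH81}. Such twists cannot be seen in $\calo/\calp^m$.

Section \ref{sec:prop} transfers parabolic induction, Plancherel measures and Whittaker functions between $m$-close fields with no loss of level. Section \ref{sec:conv} does the same for Rankin--Selberg $\gamma$-factors and proves two converse theorems that avoid deep twists. A supercuspidal representation of $\GL_n$ of depth $r$ is determined by twists of rank $<n$ and depth $\le r$ (Theorem \ref{conv1}). For $n=4$ it is also determined by twists of rank $\le2$ and depth $\le\lceil r\rceil$ (Theorem \ref{conv2}). The proofs compare Kirillov models, as in Henniart \cite{Hen93} and Chen \cite{Che06}. The new point is to make the comparison only on vectors fixed by a Moy--Prasad subgroup. For depth $1/n$, the sufficiency of tame twists goes back to Bushnell and Henniart \cite{BH14}.

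In Section \ref{sec:GL} we deduce that \eqref{square} commutes for $\GL_n$. Section \ref{sec:GSp} treats $\GSp_4$. There we also obtain the commutativity for split classical groups, on those representations whose parameter has depth $<m$. The question for other split groups is not addressed.

\section{The Deligne--Kazhdan correspondence}

\subsection{Notation}
Let $\mathbf G$ be split over $\Z$, with Borel subgroup $\mathbf{TU}$ and Chevalley basis $(x_\alpha)$. We write $G,T,U$ for the groups of $F$-points and $Z$ for the center. Let $\varpi$ be a uniformizer and $q=\#\calo/\calp$. For $x$ in the apartment $\calA$ of $T$, the \emph{level} of $x_\alpha(c)$ at $x$ is $\val(c)+\alpha(x)$. The Moy--Prasad subgroups are $G_{x,r}$ and $G_{x,r+}$, and $G_x=G_{x,0}$. Parabolic induction and Jacquet functors preserve depth \cite{MP96}.

We fix a character $\psi$ of $F$ that is trivial on $\calp$ but not on $\calo$. The generic character of $U$ that equals $\psi$ on each simple root group is also written $\psi$.

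When $F'$ is $m$-close to $F$, we fix an isomorphism $\calo/\calp^m\to\calo'/\calp'^m$, written $c\mapsto c'$, and a uniformizer $\varpi'$ corresponding to $\varpi$. This identifies $\calp^k/\calp^{k+m}$ with $\calp'^k/\calp'^{k+m}$ for all $k$. We choose $\psi'$ to agree with $\psi$ on $\calp^{1-m}/\calp$.

\subsection{Deligne's theory}
A parameter has depth $<m$ exactly when it is trivial on the ramification group $I_F^m$. Deligne's isomorphism $W_F/I_F^m\cong W_{F'}/I_{F'}^m$ defines $\Del_m$. This bijection preserves depth and is compatible with class field theory. It also preserves $L$-factors, and $\epsilon$-factors formed with $\psi$ and $\psi'$ \cite[3.5--3.7]{Del84}.

\subsection{Kazhdan's theory}
For an affine root $a=\alpha+k$ put $x_a(c)=x_\alpha(\varpi^kc)$. Let $I$ be the standard Iwahori subgroup. Put $I_m=G_{y,m}$, where $y$ is any point of the open fundamental alcove. The group $\calN=X_*(\mathbf T)\rtimes N_{\mathbf G}(\mathbf T)(\Z)$ maps to $G$ by means of $\varpi$, and to $G'$ by means of $\varpi'$. We use the same letter for an element of $\calN$ and for its images.

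By \cite[\S3.4]{Gan15} there is an isomorphism $I/I_m\to I'/I'_m$, written $b\mapsto b'$. It is the obvious one on $\mathbf T(\calo/\calp^m)$, and it sends $x_a(c)$ to $x_a(c')$ for positive $a$. Give $I_m$ volume one, and let $f_g$ be the characteristic function of $I_mgI_m$.

\begin{theorem}[{\cite[Theorems 3.7 and 3.13, Remark 3.14]{Gan15}}]\label{hecke}
The rule $f_{b_1nb_2}\mapsto f_{b_1'nb_2'}$, for $b_i\in I$ and $n\in\calN$, is an algebra isomorphism $\zeta_m:\calH(G,I_m)\to\calH(G',I'_m)$. The algebra is generated by the $f_b$ with $b\in I$, the $f_n$ with $n$ of length zero, and the $f_s$ with $s=x_a(1)x_{-a}(-1)x_a(1)$ for a simple affine root $a$.
\end{theorem}

If $x$ lies in the closed fundamental alcove and $r<m$, then $I_m\subset G_{x,r+}\subset I$. Also $I_m=G_{y,r+}$ for $r$ slightly less than $m$. So an irreducible representation has depth $<m$ if and only if it has a nonzero $I_m$-fixed vector.

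The modules over $\calH(G,I_m)$ are thus equivalent to the smooth representations whose irreducible subquotients all have depth $<m$. We write $\pi\mapsto\pi'$ for the equivalence induced by $\zeta_m$ and call it the \emph{transfer}. On irreducible representations it is $\Kaz_m$. It preserves depth, since the groups $G_{x,r+}/I_m$ correspond. It is compatible with central characters and with unramified twists.

\section{Properties of representations over close local fields}\label{sec:prop}
In this section $F$ and $F'$ are $m$-close. The corresponding statements in \cite[\S\S4, 6]{Gan15} assume the fields to be between $(m+1)$-close and $(m+4)$-close.

\subsection{Parabolic induction}
\begin{proposition}\label{parab}
Transfer commutes with the normalized Jacquet and induction functors of standard parabolic subgroups. Hence it preserves supercuspidality, square integrability, temperedness and Langlands data.
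\end{proposition}
\begin{proof}
Let $P=MN$ be standard and put $J=I_m\cap M$. Call $z\in M$ positive if $z$ conjugates $I_m\cap N$ into itself and $z^{-1}$ conjugates $I_m\cap\bar N$ into itself. The positive double cosets span a subalgebra $\calH^+$ of $\calH(M,J)$. The map $1_{JzJ}\mapsto\delta_P^{1/2}(z)f_z$ embeds $\calH^+$ in $\calH(G,I_m)$, and for every smooth $V$ we have
\[(r_PV)^J=\calH(M,J)\otimes_{\calH^+}V^{I_m};\]
see \cite[\S\S6--7]{BK98} and \cite{Bus01}.

Write $z=b_1nb_2$ with $b_i\in I\cap M$. Both the positivity of $z$ and the number $\delta_P(z)$ depend only on $n$ and $q$. So Theorem \ref{hecke}, for $M$ and for $G$, identifies the subalgebras $\calH^+$ and their embeddings over the two fields. Transfer therefore commutes with $r_P$, and hence with its right adjoint $\Ind_P^G$. The last assertion follows from Casselman's criteria.
\end{proof}

\subsection{Plancherel measures}
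\begin{proposition}\label{planch}
Let $\sigma$ be an irreducible tempered representation of depth $<m$ of a standard Levi subgroup $M$. As rational functions of the unramified character $\chi$, the Plancherel measures $\mu^G(\sigma\chi)$ and $\mu^{G'}(\sigma'\chi)$ agree up to a positive constant.
\end{proposition}
\begin{proof}
The isomorphism $\zeta_m$ preserves the involution $f^*(g)=\overline{f(g^{-1})}$ and the trace $f\mapsto f(1)$. So it preserves the Plancherel measure of this trace on the tempered spectrum.

Suppose that $\sigma$ is square integrable. On the family $\Ind(\sigma\chi)$ with $\chi$ unitary, the density of that measure is a constant multiple of $\mu^G(\sigma\chi)$ \cite[VIII.1.1]{Wal03}. Proposition \ref{parab} gives the claim in this case. In general $\sigma$ is a summand of a representation induced from a square integrable $\sigma_0$. The claim then follows from the multiplicativity formula $\mu^G(\sigma)=(\mu^G/\mu^M)(\sigma_0)$.
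\end{proof}

\subsection{Genericity}
\begin{proposition}\label{whit}
There is an isomorphism $W\mapsto W'$ from $(\Ind_U^G\psi)^{I_m}$ to $(\Ind_{U'}^{G'}\psi')^{I'_m}$, compatible with $\zeta_m$, such that
\[W'(nb')=W(nb)\qquad(n\in\calN,\ b\in I).\]
In particular, transfer preserves genericity and the $I_m$-fixed parts of Whittaker models.
\end{proposition}
\begin{proof}
If $nx_an^{-1}$ takes values in $U$, put $\psi_{n,a}(c)=\psi(nx_a(c)n^{-1})$. This character is either trivial or of the form $\psi(\pm\varpi^kc)$. Consequently:
\begin{itemize}
\item[$(*)$] $\psi_{n,a}$ is trivial on $\calp^m$ if and only if $\psi'_{n,a}$ is trivial on $\calp'^m$, and in that case the two agree on $\calo/\calp^m$.
\end{itemize}
We have $G=U\calN I$. On the double coset $UnI$, a function $W$ amounts to a function on $I/I_m$ that transforms on the left by $\psi_{n,a}$ under $x_a(\calo)$, for each positive $a$ as above. By $(*)$ the stated formula defines a linear bijection.

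This bijection commutes with the $f_b$. It also commutes with $f_n$ for $n$ of length zero, since such an $n$ permutes the $x_a$ with $a>0$, up to sign.

It remains to treat $f_s$, with $s$ attached to the simple affine root $a$. Write $b=x_a(t)b_1$ with $b_1\in I\cap sIs^{-1}$. The relation $f_{b_1}f_s=f_sf_{s^{-1}b_1s}$ and its image under $\zeta_m$ reduce us to comparing the values at $nx_a(t)$. Now $(f_sW)(nx_a(t))$ is $q$ times the average of $W(nx_a(u)s)$ over $u\in t+\calp^m$. There are three cases.

If $nx_an^{-1}$ takes values in $U$, then $W(nx_a(u)s)=\psi_{n,a}(u)W(ns)$. The average of $\psi_{n,a}$ is zero unless this character is trivial on $\calp^m$. So $(*)$ applies.

If it does not and $t\in\calp$, then $W(nx_a(u)s)=W(ns\,x_{1-a}(-u/\varpi))$. The class of $u/\varpi$ runs over $\{c\in\calo/\calp^m:\varpi c=t\}$, and these sets correspond over the two fields.

If it does not and $t$ is a unit, then $x_a(u)s=x_{-a}(u^{-1})\,a^\vee(-u)\,x_a(-u^{-1})$. Thus
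\[W(nx_a(u)s)=\psi_{n,-a}(u^{-1})\,W\bigl(n\,a^\vee(-t)\,x_a(-t^{-1})\bigr).\]
Since $u^{-1}$ runs over $t^{-1}+\calp^m$, we conclude as in the first case.
\end{proof}

After conjugation by $\calN$, the same holds with $I$ and $I_m$ replaced by $G_y$ and $G_{y,m}$, for $y$ in any open alcove of $\calA$.

\section{Rankin--Selberg $\gamma$-factors and converse theorems}\label{sec:conv}
Here $G=\GL_n(F)$ with $n\ge2$. Let $P$ be the stabilizer of the row vector $e_n^*$, and let $Q$ be the stabilizer of the column vector $e_1$. Let $\pi$ and $\tau$ be irreducible generic representations of $\GL_n$ and $\GL_t$, with $t<n$. Take Whittaker functions $W$ of $\pi$ for $\psi$ and $W_\tau$ of $\tau$ for $\psi^{-1}$. With $h$ running over $U_t\backslash\GL_t$, put
\begin{align*}
\mathcal Z(W,W_\tau)&=\iint W\begin{pmatrix}h&0&0\\y&1_{n-t-1}&0\\0&0&1\end{pmatrix}W_\tau(h)\,|\det h|^{s-(n-t)/2}\,dy\,dh,\\
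\mathcal Z^*(W,W_\tau)&=\int W\begin{pmatrix}0&1_{n-t}\\h&0\end{pmatrix}W_\tau(h)\,|\det h|^{s-1+(n-t)/2}\,dh.
\end{align*}
The functional equation \cite[Theorem 2.7]{JPSS83} reads
\begin{equation}\label{FE}
\mathcal Z^*(W,W_\tau)=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau,\psi)\,\mathcal Z(W,W_\tau).
\end{equation}

\subsection{$\gamma$-factors over close local fields}
We use a Moy--Prasad variant of Howe vectors (compare \cite{Bar95}). Let $\bar B$ be the lower triangular Borel subgroup.

\begin{lemma}\label{howe}
Let $\depth\pi\le r$, and let $x\in\calA$ satisfy $\alpha(x)=r$ for all simple roots $\alpha$. Then $\pi$ has a Whittaker function $W$ with $W(1)=1$ that is fixed by $G_{x,r+}$ and transforms on the right by $\psi$ under $U\cap G_x$. For any such $W$, the restriction $W|_P$ is supported in $U(\bar B\cap G_{x,r+})$.
\end{lemma}
\begin{proof}
Since $G=U\calN G_z$ for all $z\in\calA$, there are a point $z\in\calA$ and a Whittaker function $W_1$ fixed by $G_{z,r+}$ with $W_1(1)=1$. Then $\psi$ is trivial on $U\cap G_{z,r+}$. This means that $\alpha(z)\le r$ for simple $\alpha$, and so $\bar B\cap G_{x,r+}\subset G_{z,r+}$.

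The character $\psi$ extends to a character, trivial on $G_{x,r+}$, of the group
\[(U\cap G_x)G_{x,r+}=(U\cap G_x)(\bar B\cap G_{x,r+}).\]
Projecting $W_1$ onto this character amounts to averaging over $U\cap G_x$ against $\psi^{-1}$. This does not change the value at $1$, and it gives $W$.

Suppose that $g\in\GL_{n-1}$ has last row $w$ and that $W(g)\ne0$. Then $\psi(wu)=\psi(u_{n-1})$ for every last column $u$ of level $\ge0$. As $\psi$ is nontrivial at level exactly $r$ on the last simple root group, the entries of $w-e^*_{n-1}$ have level $>r$. Multiplying $g$ on the right by an element of $\GL_{n-1}\cap G_{x,r+}$, we move it into $U\GL_{n-2}$. Induction finishes the proof.
\end{proof}

\begin{theorem}\label{gamma}
If $F$ and $F'$ are $m$-close and $\pi,\tau$ have depth $<m$, then $\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau',\psi')$.
\end{theorem}
\begin{proof}
Choose $r$ at least equal to both depths, with $m-1/n<r<m$. The point $x$ of Lemma \ref{howe} then lies in an open alcove, and $G_{x,r+}=G_{x,m}$. Take $W$ and $W_\tau$ as in that lemma. Their transfers under Proposition \ref{whit} satisfy the same conditions over $F'$.

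By the support statement, $\mathcal Z(W,W_\tau)$ is the volume of the set where $h\in U_t(\GL_t)_{x,m}$ and $y$ has level $\ge m$. With matching Haar measures this is the same positive number over both fields.

The integral $\mathcal Z^*(W,W_\tau)$ is a sum of values of its integrand at points $h=n_1b$. Here $n_1$ runs over the affine Weyl group of $\GL_t$, the element $b$ runs over $(\GL_t)_x/(\GL_t)_{x,m}$, and the weights do not depend on the field. By Proposition \ref{whit} the two sums agree term by term. Now apply \eqref{FE}.
\end{proof}

\subsection{A converse theorem for $\GL_n$}
For the rest of this section, $\pi_1$ and $\pi_2$ are irreducible supercuspidal representations of $G$ with the same central character. Write $W_v$ for the Whittaker function of a vector $v$. Restriction of Whittaker functions identifies each $\pi_i$ with $\ind_U^P\psi$, and also with $\ind_U^Q\psi$. We obtain linear bijections $A,B:\pi_1\to\pi_2$ such that
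\[W_{Av}=W_v\ \text{ on }ZP,\qquad W_{Bv}=W_v\ \text{ on }ZQ.\]
They commute with $ZP$ and $ZQ$ respectively.

We say that \emph{$C(t,r)$ holds} if $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for all supercuspidal $\tau$ of rank $\le t$ and depth $\le r$. By multiplicativity the equality then holds for all generic $\tau$ of such rank and depth.

A function in $\ind_{U_t}^{\GL_t}\psi$ that is orthogonal to every $W_\tau$ is zero \cite[Lemme 3.2]{JPSS81}. A function fixed by $(\GL_t)_{x,r+}$ is automatically orthogonal to the $W_\tau$ with $\depth\tau>r$. So for such a function it is enough to test the $\tau$ of depth $\le r$. We refer to this as \emph{completeness}.

\begin{theorem}\label{conv1}
If $\depth\pi_1\le r$ and $C(n-1,r)$ holds, then $\pi_1\cong\pi_2$.
\end{theorem}
\begin{proof}
Let $x\in\calA$, and let $v\in\pi_1$ be fixed by $G_{x,r+}$. The integral $\mathcal Z$ only involves $W|_P$. Hence \eqref{FE} gives $\mathcal Z^*(W_v,W_\tau)=\mathcal Z^*(W_{Av},W_\tau)$ when $\depth\tau\le r$. Both $v$ and $Av$ are fixed by $(\GL_t)_{x,r+}$, so completeness gives
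\begin{equation}\label{cells}
W_v\begin{pmatrix}0&1_{n-t}\\h&0\end{pmatrix}=W_{Av}\begin{pmatrix}0&1_{n-t}\\h&0\end{pmatrix}\qquad(0\le t<n,\ h\in\GL_t).
\end{equation}
Let $w_t$ be the matrix in \eqref{cells} with $h=1$, and put $w=w_{n-1}$. The case $t=n-1$ says that $W_v=W_{Av}$ on $Qw$. In other words, $Av=w^{-1}Bwv$.

The parahoric subgroup $G_x$ preserves the space of $G_{x,r+}$-fixed vectors. It is generated by its intersections with $ZP$ and with $w^{-1}Qw$, the transpose of $P$. Since $A=w^{-1}Bw$ on that space, $A$ commutes there with all of $G_x$.

Every $g\in G$ can be written as $uw_tn_0k$, with $u\in U$, $k\in G_x$ and $n_0\in ZP$ monomial. The vector $n_0kv$ is fixed by $G_{n_0x,r+}$, so \eqref{cells} applies to it. Therefore
\[W_{Av}(g)=\psi(u)W_{An_0kv}(w_t)=\psi(u)W_{n_0kv}(w_t)=W_v(g).\]
We may take $v\ne0$, so the two Whittaker models coincide.
\end{proof}

\subsection{A converse theorem for $\GL_4\times\GL_2$}
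Let $n=4$. For a nonzero row vector $\xi=e_4^*g^{-1}$ put $A_\xi=gAg^{-1}$. For a nonzero column vector $\eta=ge_1$ put $B_\eta=gBg^{-1}$. These maps depend only on the lines through $\xi$ and $\eta$. If $A_\xi v$ is independent of $\xi$ for a single $v\ne0$, then $A(gv)=gAv$ for all $g$, and $\pi_1\cong\pi_2$.

\begin{lemma}\label{link}
Let $x$ be a point of the building, let $0<j\le r$, and let $\xi\eta=0$. Suppose that $v\in\pi_1$ is fixed by $G_{x,r+}$, and that $(1+F\eta\xi)\cap G_{x,j}$ acts on $v$ by a nontrivial character. If $C(2,2r-j)$ holds, then $A_\xi v=B_\eta v$.
\end{lemma}
\begin{proof}
A point and a flag lie in a common apartment. So we may assume that $x\in\calA$, $\xi=e_4^*$ and $\eta=e_1$. Put $D=W_v-W_{Bv}$. This function vanishes on $ZQ$ and is right invariant under $Q\cap G_{x,r+}$. We must show that it vanishes on $P$.

For $h\in\GL_2$, $a\in F^\times$, a row $y$ and a column $z$, put
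\[g(h,a,y)=\begin{pmatrix}0&h&0\\a&y&0\\0&0&1\end{pmatrix},\qquad u(z)=\begin{pmatrix}1&0&0\\0&1_2&z\\0&0&1\end{pmatrix}.\]
The cosets $Ug(h,a,y)$ are dense in $P$. Fix $a$. Right translation by $1+c\eta\xi$ multiplies $D(g(h,a,y))$ by $\psi(ac)$. By the hypothesis on $v$, we may therefore assume that $c\mapsto\psi(ac)$ is nontrivial on the elements of level $\ge j$ of this root group. Put
\[D_z(h)=\int D\bigl(g(h,a,y)u(z)\bigr)\,dy=\int D\bigl(g(h,a,y)\bigr)\psi(yz)\,dy.\]
The function $D_z$ lies in $\ind_{U_2}^{\GL_2}\psi$. We have
\[\begin{pmatrix}0&1_2\\h&0\end{pmatrix}g(1,a,0)u(z)\in ZQ.\]
So \eqref{FE}, applied to the translates of $W_v$ and $W_{Bv}$ by $g(1,a,0)u(z)$, shows that $D_z$ is orthogonal to all $W_\tau$ with $\depth\tau\le2r-j$.

The invariance of $D$ has three consequences.
\begin{enumerate}[(i)]
\item $D_z$ depends only on $z$ modulo columns of level $>r$.
\item $D_z(hk)=D_{kz}(h)$ for $k$ of level $>r$ in the middle block $\GL_2$.
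\item $D(g(h,a,y+aw))=D(g(h,a,y))$ for rows $w$ of level $>r$ in the positions $(1,2),(1,3)$.
\end{enumerate}
By (iii), $D_z=0$ unless $\psi(awz)=1$ for all such $w$. By the assumption on $a$, this forces $z$ to have level $\ge j-r$. For such $z$, (i) and (ii) show that $D_z$ is fixed by all $k$ of level $>2r-j$. Completeness gives $D_z=0$. Fourier inversion in $y$ finishes the proof.
\end{proof}

\begin{theorem}\label{conv2}
Let $n=4$, and let $m\ge\depth\pi_1$ be an integer. If $C(2,m)$ holds, then $\pi_1\cong\pi_2$.
\end{theorem}
\begin{proof}
We may twist both representations by a character of depth $\le m$. So assume that $r=\depth\pi_1$ is minimal among such twists, and that $m=\lceil r\rceil$. The conductor of $\pi_1$ is $4(r+1)$. Hence $r\in\frac14\Z$ and $\depth\pi_2=r$.

If $r\le\frac12$, then $2r\le m$, and the result is the usual converse theorem \cite[Theorem 7.5]{Gan15}. Assume that $r>\frac12$, and let $e\in\{1,2,4\}$ be the denominator of $r$. Depths on $\GL_2$ are half-integers, so $C(2,r_1)$ holds for all $r_1<m+\frac12$.

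\smallskip
\noindent STEP 1. We view a point $x$ of the building as an additive norm $\nu$ on $F^4$, and we use the same letter for the dual norm. We claim that there are $x$ and $\beta\in G$ with the following properties.
\begin{itemize}
\item $\nu$ has value set $\frac1e\Z$, and $\nu(\beta\eta)=\nu(\eta)-r$ for all $\eta$.
\item The space $V$ of vectors of $\pi_1$ on which $G_{x,r}$ acts by $1+X\mapsto\psi(\tr\beta X)$ is nonzero.
\item If $e=1$, the reduction of $\varpi^r\beta$ has no eigenvalue in $\calo/\calp$.
\end{itemize}
Indeed, $\pi_1$ contains a simple stratum given by a minimal element $\beta$ and a lattice chain for the field $F[\beta]$, whose ramification index is $e$ \cite[\S\S2.3, 8.2]{BK93}. We have $\beta\notin F$, by the minimality of $r$. Pass to a subchain of period $e$. This enlarges $G_{x,r}$ and shrinks $G_{x,r+}$. On extending the character, $\beta$ is multiplied by a principal unit of the original order, which preserves the stated properties.

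The space $V$ is stable under $G_{x,0+}$. The graded space of the row vectors, with degrees taken modulo $\Z$, has $e$ pieces of dimension $4/e$. Write $\bar\xi$ for the leading term of $\xi$, and $\bar\beta$ for the graded automorphism induced by $\beta$. It has degree $-r$.

\smallskip
\noindent STEP 2. Call $\xi_1,\xi_2$ \emph{linked} if they span a plane $H$ and neither $\bar\xi_1\bar\beta$ nor $\bar\xi_2\bar\beta$ lies in $\gr H$. We show that then $A_{\xi_1}=A_{\xi_2}$ on $V$.

The group $(1+H^\perp\otimes H)\cap G_{x,0+}$ is abelian, so it suffices to consider an eigenvector $v\in V$ of it. The character has the form $1+\eta\xi\mapsto\psi(b(\xi,\eta))$ with $b$ bilinear. It agrees with the character of $\beta$ at level $\ge r$, so
\[\val\bigl(b(\xi,\eta)-\xi\beta\eta\bigr)>\nu(\xi)+\nu(\eta)-r.\]
Since the two vectors are linked, the linear form $b(\xi_i,\cdot)$ on $H^\perp$ has norm exactly $\nu(\xi_i)-r$. Let $\eta_i$ attain this norm.

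Put $\delta=0$ if $e=1$, and $\delta=\frac12$ otherwise. Scale the $\eta_i$ so that $|\nu(\eta_1)-\nu(\eta_2)|\le\delta$. By the ultrametric inequality, some $\eta\in\{\eta_1,\eta_2,\eta_1+\eta_2\}$ satisfies
\[\val b(\xi_i,\eta)\le\nu(\xi_i)+\nu(\eta)-r+\delta\qquad(i=1,2).\]
Thus both groups $1+F\eta\xi_i$ act nontrivially on $v$ at level $\ge r-\delta>0$. As $r+\delta<m+\frac12$, Lemma \ref{link} gives $A_{\xi_1}v=B_\eta v=A_{\xi_2}v$.

\smallskip
\noindent STEP 3. We find $v\ne0$ such that $A_\xi v$ is independent of $\xi$.

Let $e=1$. Then $\xi_2$ is linked to $\xi_1$ unless $\bar\xi_2=\bar\xi_1(c+d\bar\beta)^{\pm1}$ for some $c,d$. This excludes at most $2q+1$ points of $\mathbb P^3(\mathbb F_q)$. Since $2(2q+1)<q^3+q^2+q+1$, any two row vectors are linked to a common third. So any nonzero $v\in V$ will do.

Let $e=2$. Then $\bar\beta$ exchanges the two graded pieces. Two vectors with independent leading terms in the same piece are linked. Vectors in different pieces are linked unless $\bar\xi_2$ is proportional to $\bar\xi_1\bar\beta^{\pm1}$. Since $\mathbb P^1(\mathbb F_q)$ has at least three points, again any nonzero $v\in V$ will do.

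Let $e=4$. Two vectors whose norms differ by $\frac12$ are linked. So $A_\xi|_V$ depends only on $\nu(\xi)$ modulo $\frac12\Z$. Fix $\eta\neq0$, and let $v\in V$ be an eigenvector of the abelian group $(1+\eta\otimes\eta^\perp)\cap G_{x,0+}$.

The graded pieces are lines, so for $\xi\in\eta^\perp$ the number $\nu(\xi)+\nu(\eta)$ takes every value in $\frac14\Z\setminus\Z$. Choose $\xi_0,\xi_1\in\eta^\perp$ for which it equals $r$ and $2r-m$ respectively. Note that $0<2r-m<r$. The number $\xi_0\beta\eta$ is a unit. After scaling $\xi_0$ by a unit, $1+\eta\xi_0$ therefore moves $v$. After replacing $\xi_1$ by $\xi_1+\xi_0$ if necessary, so does $1+\eta\xi_1$. Lemma \ref{link} with $j=2r-m$ gives $A_{\xi_0}v=B_\eta v=A_{\xi_1}v$. Finally $\nu(\xi_0)-\nu(\xi_1)=m-r\notin\frac12\Z$, so $A_\xi v$ is independent of $\xi$.
\end{proof}

\section{The local Langlands correspondence for $\GL_n$ over close local fields}\label{sec:GL}
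Let $\rec$ be the correspondence for $\GL_n$, due to Laumon--Rapoport--Stuhler, Harris--Taylor and Henniart. It matches the $\gamma$-factors of pairs, and it preserves depth \cite[Theorems 7.1 and 7.3]{Gan15}.

\begin{theorem}\label{GLn}
Let $F$ and $F'$ be $m$-close. For every irreducible representation $\pi$ of $\GL_n(F)$ of depth $<m$, we have $\rec(\pi')=\Del_m\rec(\pi)$.
\end{theorem}
\begin{proof}
We use induction on $n$. The case $n=1$ is the compatibility of $\Del_m$ with class field theory. The map $\rec$ is built from its supercuspidal part by means of segments and Langlands quotients. By Proposition \ref{parab} we may therefore assume that $\pi$ is supercuspidal.

Let $\pi''$ be the representation with parameter $\Del_m\rec(\pi)$. Then $\pi'$ and $\pi''$ are supercuspidal and have the same central character. Any supercuspidal $\tau'$ of rank $<n$ and depth $<m$ is the transfer of some $\tau$. Theorem \ref{gamma}, Deligne's theorem and the induction hypothesis give
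\[\gamma(s,\pi'\times\tau',\psi')=\gamma(s,\rec\pi\otimes\rec\tau,\psi)=\gamma(s,\pi''\times\tau',\psi').\]
Theorem \ref{conv1}, with $r=\depth\pi'<m$, shows that $\pi'\cong\pi''$.
\end{proof}

\section{The local Langlands correspondence for $\GSp_4$}\label{sec:GSp}
In characteristic zero, $\calL$ denotes the map of Gan and Takeda. We use the following facts from \cite{GT11,GT11b}.
\begin{itemize}
\item $\calL$ is surjective and finite-to-one. It satisfies (a)--(d) of Theorem \ref{main} with no restriction on the rank or the depth of $\tau$.
\item $\calL$ sends tempered representations to bounded parameters and respects the Langlands classification. Its semisimplification respects supercuspidal supports.
\item A generic supercuspidal $\pi$ has a generic theta lift $\Sigma\boxtimes\omega$ to $\GSO_{3,3}=(\GL_4\times\GL_1)/\GL_1$. Its parameter is $\rec\Sigma$, with similitude character $\omega$.
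\item A non-generic supercuspidal $\pi$ is the theta lift of some $\tau_1\boxtimes\tau_2$ from $\GSO(D)=(D^\times\times D^\times)/\GL_1$, where $D$ is the quaternion division algebra. Its parameter is the sum of those of $\tau_1$ and $\tau_2$.
\item A parameter for $\GSp_4$ is determined by its four-dimensional representation and its similitude character.
\end{itemize}

\subsection{Depth preservation}
For odd $p$ the next result is \cite[Proposition 9.2]{Gan15}, which rests on Pan's work with lattice models \cite{Pan02}. Schr\"odinger models give a proof for all $p$.

\begin{proposition}\label{depth}
If $F$ has characteristic zero, then $\depth\calL(\pi)=\depth\pi$ for all $\pi\in\Pi(\GSp_4(F))$.
\end{proposition}
\begin{proof}
For non-supercuspidal $\pi$ this follows from the case of $\GL_2$. Let $\pi$ be supercuspidal, and let $\sigma$ be its partner under the theta correspondence, as above. Since $\rec$ and the Jacquet--Langlands correspondence preserve depth \cite{LR03}, we have $\depth\calL(\pi)=\depth\sigma$.

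\smallskip
\noindent STEP 1. Label the two similitude groups $H_1,H_2$ so that the space of $H_2$ is a sum $X\oplus X^*$ of totally isotropic subspaces. Both labellings are allowed for $\GSO_{3,3}$. For $\GSO(D)$ we must take $H_2=\GSp_4$. Let $Y$ be the space of $H_1$.

The group $R\subset H_1\times H_2$ of pairs with matching similitude factors acts on the Schwartz space $\calS$ of $\Hom(X,Y)$. Up to unramified characters, the action is as follows.
\begin{itemize}
\item The Levi subgroup $\GL(X)\subset H_2$ acts by translation.
\item For $h\in H_1$, a pair $(h,d_h)$ acts by translation by $h$. Here $d_h$ is scalar on $X$ and on $X^*$, and trivial on one of them.
\item The Siegel unipotent radical $N\subset H_2$ acts at a point $x$ by the character attached to the form $x^*$ on $X$ pulled back from $Y$. The opposite radical $\bar N$ acts in the same way on Fourier transforms.
\end{itemize}
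There is a nonzero $R$-invariant trilinear form $\Lambda$ on $\calS\times\sigma_1\times\sigma_2$, where $\{\sigma_1,\sigma_2\}=\{\pi^\vee,\sigma^\vee\}$.

We claim that $\Lambda$ is nonzero on the functions supported on injective maps. Suppose not, and consider the twisted Jacquet module of $\sigma_2^\vee$ along $N$ for a form $T\ne0$. It is a quotient of a sum of spaces of functions on the non-injective $x$ with $x^*=T$. For such $x$, the kernel is a line and equals the radical of $T$. So the transvections of $X$ along this line act trivially on the twisted Jacquet module.

If $H_2=\GSO_{3,3}$, this contradicts the genericity of $\sigma$. If $H_2=\GSp_4$, the whole unipotent radical of a Klingen parabolic subgroup acts trivially. By cuspidality, the twisted Jacquet modules then vanish for all $T$, including $T=0$, which is impossible. This proves the claim.

\smallskip
\noindent STEP 2. We show that $\depth\sigma_2\le r:=\depth\sigma_1$. There are a point $y$, a vector $u\in\sigma_1$ fixed by $(H_1)_{y,r+}$, and a function $\varphi$ supported on injective maps, such that $\Lambda(\varphi,u,\cdot)\ne0$.

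The point $y$ gives a self-dual norm $\nu$ on $Y$; for $Y=D$ it is half the valuation of the reduced norm. In the orthogonal cases, the quadratic form has valuation $\ge2\nu$. For injective $x$, give $X$ the norm $\nu\circ x$ and consider the ball
\[\Omega=x+\Hom(X,Y)_{>r}.\]
These balls partition the set of injective maps. Each is stable under the group $K$ of isometries in $(H_1)_{y,r+}$. So we may assume that $\varphi$ is $K$-invariant and supported in one ball $\Omega$.

The $K$-orbits in $\Omega$ are the fibres of $x\mapsto x^*$. To see this, let $x_1,x_2\in\Omega$ with $x_1^*=x_2^*$, and let $\varepsilon=x_2-x_1$ have norm $j>r$. Pairing with $\bar\varepsilon$ gives a bilinear form on $\gr Y\times\gr X$, where $\gr X$ is embedded in $\gr Y$ by $\bar x_1$. On $\gr X\times\gr X$ it is alternating if $Y$ is orthogonal, and symmetric if $Y$ is symplectic. So it extends to a homogeneous form of the same type on $\gr Y$.

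Every such form is the leading term of $k-1$ for some $k\in K$ of level $j$. For split $Y$ one uses root and torus elements. For $Y=D$ one uses the maps $v\mapsto(1+a)v(1+b)^{-1}$, where $1+a$ and $1+b$ have the same reduced norm. Then $kx_1$ is closer to $x_2$ than $x_1$ is, and successive approximation proves the assertion on orbits.

It follows that $\varphi$ is a linear combination of $N$-translates of $1_\Omega$. Hence $\lambda=\Lambda(1_\Omega,u,\cdot)$ is nonzero. The function $1_\Omega$ is supported in norm $\ge0$, and its Fourier transform is supported in norm $\ge-r$. So it is fixed by the elements of $\GL(X)$, $N$ and $\bar N$ of levels $>r$, $>0$ and $>2r$ respectively. It is also fixed by the pairs $(h,d_h)$ with $h\in(H_1)_{y,r+}$.

Shifting the norm of $X$ by $r/2$ gives a point $z$ for which these three groups and the $d_h$ generate $(H_2)_{z,r+}$. This group fixes $\lambda$, so $\depth\sigma_2\le r$.

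\smallskip
\noindent STEP 3. It remains to prove that $\depth\sigma\le r:=\depth\pi$ when $Y=D$. Choose $z\in\calA$ and a nonzero $v\in\pi^\vee$ fixed by $G_{z,r+}$. By irreducibility and averaging, $\Lambda(\varphi,\cdot,v)\ne0$ for some $\varphi\in\calS(D^2)$ fixed by $G_{z,r+}\cap\Sp_4$.

Consider the long root groups and their opposites. As $D$ is anisotropic, they force $\varphi$ to be supported in norm $\ge0$ and its Fourier transform in norm $\ge-r$, for a suitable norm on $X$. So $\varphi$ is invariant under translations of norm $>r$. It is therefore fixed by $(h,d_h)$ for all $h\in\GSO(D)_{r+}$. Since $d_h$ fixes $v$, we get $\depth\sigma\le r$.
\end{proof}

\subsection{A re-characterization of parameters}
Here $F$ has any characteristic.

\begin{proposition}\label{rechar}
Let $m$ be an integer, and let $\phi_1,\phi_2\in\Phi(\GSp_4(F))$ have depth $\le m$ and the same similitude character. Suppose that $\phi_1\otimes\rho$ and $\phi_2\otimes\rho$ have the same $L$- and $\gamma$-factors for all irreducible representations $\rho$ of $W_F$ of dimension $\le2$ and depth $\le m$. Then $\phi_1=\phi_2$.
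\end{proposition}
\begin{proof}
View $\phi_i$ as a representation of $W_F$ with a monodromy operator $N_i$. Let $n_i(\rho)$ be the multiplicity of $\rho$ in this representation. The order of vanishing of $\gamma(s,\phi_i\otimes\rho^\vee,\psi)$ at $s=0$ is $n_i(\rho)-n_i(\rho|\cdot|)$. The order of the pole of $L(s,\phi_i\otimes\rho^\vee)$ at $s=0$ is the multiplicity of $\rho$ in $\ker N_i$. Hence, for $\dim\rho\le2$, both multiplicities are independent of $i$.

No irreducible constituent has dimension $3$. So there are two cases. If both representations of $W_F$ are irreducible, we apply Theorem \ref{conv2} through $\rec$. Otherwise they are isomorphic, and so are the kernels of the $N_i$. The Jordan type $(3,1)$ is not symplectic. So either $N_i$ is regular or $N_i^2=0$, and in both cases these data determine $\phi_i$.
\end{proof}

\begin{remark}
Theorem \ref{conv1} shows that $m$ may be any real number if twists of dimension $3$ are allowed. With twists of dimension $\le2$, the integrality of $m$ cannot be dropped.

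To see this, let $q\equiv1\pmod4$ and $E=F(\lambda)$ with $\lambda^4=\varpi$. Take a character $\theta$ of $E^\times$ with $\theta(1+x)=\psi(\tr\lambda^{-3}x)$ for $x\in\calp_E^2$, extending the quadratic character of $E/F(\lambda^2)$. Let $\kappa$ be a character that is trivial on $\lambda$, on $F(\lambda^2)^\times$ and on $1+\calp_E^2$. The $q$ parameters $\Ind_{E/F}(\theta\kappa)$ are distinct, symplectic and of depth $3/4$.

Let $\rho$ be irreducible of dimension $t\le2$ and depth $<1$. Introducing $\kappa$ multiplies the $\epsilon$-factor of $\theta\otimes\rho|_{W_E}$ by $\kappa(c)^{-1}$. Modulo $1+\calp_E^2$, we have $c=\lambda^{-3}$ if $t=1$. If $t=2$, we have $c=(\lambda^{-3}+b\lambda^{-2})(\lambda^{-3}-b\lambda^{-2})$ with $b^2\in\calo$. In both cases $\kappa(c)=1$, so these twists do not separate the parameters.
\end{remark}

\subsection{Parameters over close local fields}
In positive characteristic we take for $\calL$ the map of Gan, Harris and Sawin \cite{GHS24}. For tempered $\pi$, it is the unique bounded parameter whose semisimplification is the Genestier--Lafforgue parameter of $\pi$ \cite{GL17}. It is extended to all $\pi$ by the Langlands classification.

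We also allow $G$ to be a split group $\Sp_{2n}$ or $\SO_n$. In characteristic zero $\calL$ is then Arthur's map \cite{Art13}. For even orthogonal groups, parameters are taken up to conjugacy by the full orthogonal group.

Let $\pi$ be tempered with parameter $\phi$. Let $\tau$ be a unitary supercuspidal representation of $\GL_t$, with parameter $\rho$. Regard $\GL_t\times G$ as a Levi subgroup of $\GSpin_{2t+5}$, or of the classical group of the same type as $G$. Then
\begin{equation}\label{mu}
\mu(\tau|\det|^s\otimes\pi)=\gamma(s,\phi^\vee\otimes\rho,\psi)\,\gamma(-s,\phi\otimes\rho^\vee,\bar\psi)\,\mu_0(s).
\end{equation}
The factor $\mu_0$ comes from a symmetric or exterior square, and it has no zero or pole with $\operatorname{Re}s>\frac12$.

In positive characteristic, \eqref{mu} is \cite[Theorem 6.1, Corollary 6.4]{GL18}, combined with the local-global compatibility of \cite{GL17}. In characteristic zero it follows from \cite{GT11} together with Shahidi's formula for $\mu$, and from \cite[\S2.3]{Art13}.

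\begin{theorem}\label{close}
Let $G$ be $\GSp_4$ or a split symplectic or special orthogonal group, and let $F$ and $F'$ be $m$-close. If $\pi$ and $\calL(\pi)$ have depth $<m$, then $\calL(\pi')=\Del_m\calL(\pi)$.
\end{theorem}
\begin{proof}
By Proposition \ref{parab} and Theorem \ref{GLn}, we may assume that $\pi$ is tempered. Let $n(\rho,a)$ be the multiplicity of $\rho\otimes S_a$ in $\calL(\pi)$, where $S_a$ is the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\C)$. For $a\ge1$, the function \eqref{mu} has a pole of order $n(\rho,a)-n(\rho,a+2)$ at $s=(a+1)/2$, a zero being counted negatively. So the Plancherel measure determines all the $n(\rho,a)$.

If $\rho\otimes S_a$ occurs in $\calL(\pi)$, then $\tau$ has depth $<m$. Proposition \ref{planch} and Theorem \ref{GLn} show that $\Del_m(\rho)\otimes S_a$ occurs in $\calL(\pi')$ with the same multiplicity. Comparing dimensions, we find that $\calL(\pi')$ and $\Del_m\calL(\pi)$ are isomorphic representations. For $\GSp_4$ their similitude characters agree, because they are given by the central characters.
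\end{proof}

\subsection{The main theorem}
A subscript $m$ on $\Pi$ or $\Phi$ denotes the subset of elements of depth $\le m$. Local factors and Plancherel measures for $\GSp_4\times\GL_t$ are as in \cite{GT11} and \cite[\S8]{Gan15}.

\begin{theorem}\label{main}
Let $F'$ be a local function field of any characteristic. The map
\[\calL:\Pi(\GSp_4(F'))\to\Phi(\GSp_4(F'))\]
is surjective, finite-to-one and depth preserving. Moreover:
\begin{enumerate}[\upshape(1)]
\item For every $m\ge1$ and every local field $F$ that is $m$-close to $F'$, the square \eqref{square} commutes. The same is true for two $m$-close $p$-adic fields.
\item For every integer $m\ge0$, the restriction of $\calL$ is the only map $\pi\mapsto\phi$ from $\Pi(\GSp_4(F'))_m$ to $\Phi(\GSp_4(F'))_m$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item The central character of $\pi$ corresponds to $\Sim\phi$.
\item $\pi$ is essentially square integrable if and only if $\phi$ factors through no proper Levi subgroup.
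\item If $\pi$ is generic or non-supercuspidal, then for all irreducible representations $\tau$ of $\GL_t(F')$ with $t\le2$ and $\depth\tau\le m$,
\[L(s,\pi\times\tau)=L(s,\phi\otimes\rec\tau),\qquad\gamma(s,\pi\times\tau,\psi')=\gamma(s,\phi\otimes\rec\tau,\psi').\]
\item If $\pi$ is non-generic and supercuspidal, then for all supercuspidal representations $\tau$ of $\GL_t(F')$ with $t\le2$ and $\depth\tau\le m$, formula \eqref{mu} holds with $\rho=\rec\tau$ and
\[\mu_0(s)=\gamma(2s,\Sym^2\rho\otimes\Sim\phi^{-1},\psi')\,\gamma(-2s,\Sym^2\rho^\vee\otimes\Sim\phi,\bar\psi').\]
\end{enumerate}
\item For every $m\ge1$, the uniqueness in \textup{(2)} fails if $\depth\tau\le m$ is replaced by $\depth\tau<m$, even when all ranks $t$ are allowed.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $\pi$ over $F'$, choose $l$ larger than the depths of $\pi$ and $\calL(\pi)$. Choose a $p$-adic field $F$ that is $l$-close to $F'$. Theorem \ref{close}, applied from $F'$ to $F$, and Proposition \ref{depth} show that these two depths are equal. Thus $\calL$ preserves depth over every field, and Theorem \ref{close} gives (1).

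By (1), the fibre of $\calL$ over a parameter of depth $<l$ is the transfer of a Gan--Takeda packet. It is therefore finite and nonempty. Property (a) is inherited from $F$, and so is (b), by Proposition \ref{parab}.

For (c) and (d), fix $\pi$ and $\tau$ and take $l$ large. The factors attached to $\pi\times\tau$ are then preserved by transfer. This is \cite[Theorem 6.1, Propositions 8.2 and 8.3]{Gan15}, and none of these results restricts $p$. For non-generic representations in (c), the factors are defined from inducing data, and Proposition \ref{parab} applies. The Artin factors correspond by (1), Theorem \ref{GLn} and Deligne's theorem. So (c) and (d) follow from \cite{GT11}.

Now let $\pi\mapsto\phi$ be any map as in (2). If $\pi$ is generic or non-supercuspidal, then $\phi=\calL(\pi)$ by (a), (c) and Proposition \ref{rechar}.

Let $\pi$ be non-generic and supercuspidal. By (1) and Proposition \ref{whit}, $\calL(\pi)$ is a sum of two representations of dimension $2$. By (a) and (b), one and the same unramified twist makes both $\phi$ and $\calL(\pi)$ bounded. As in the proof of Theorem \ref{close}, (d) then determines the multiplicity of each $\rho\otimes S_a$ with $\dim\rho\le2$ and $\depth\rho\le m$. These account for all of $\calL(\pi)$, so $\phi=\calL(\pi)$. This proves (2).

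For (3), let $\chi$ be a unitary character of depth $m$. For each unitary unramified character $\kappa$ put
\[\phi_\kappa=\chi\kappa\oplus1\oplus1\oplus(\chi\kappa)^{-1}.\]
These parameters have depth $m$ and trivial similitude character, and they factor through a torus. Let $\rho$ be a parameter of dimension $t$ and depth $<m$. Then $\chi\otimes\rho$ and $\chi^{-1}\otimes\rho$ have no inertia invariants, and both have conductor $t(m+1)$. Hence the $L$- and $\gamma$-factors of $\phi_\kappa\otimes\rho$ do not depend on $\kappa$. Composing $\calL$ with the transposition of two distinct parameters $\phi_\kappa$ gives a second surjective finite-to-one map that satisfies the weakened conditions.
\end{proof}

For $p>2$, part (2) shows that $\calL$ is the map of \cite[Theorem 9.6]{Gan15}.

\end{document}
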